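\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[hmargin=3.4cm,vmargin=3.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Partial quasi-morphisms on cotangent bundles\\ as extensions of the action homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
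Monzner, Vichery and Zapolsky proved that the Hamiltonian group of the cotangent bundle of a closed connected manifold $N$ carries a family of partial quasi-morphisms indexed by $H^1(N;\R)$. We give a short proof of their theorem, with all nine properties and the same constants, which does not use Lagrangian Floer homology. A count of half-cylinders and a rescaling show that, on the stabilizer of the zero section, the action homomorphism is bounded above by the Hamiltonian spectral invariant. A formula of Hahn--Banach type then extends the action to a subadditive function on the whole group, and it remains to homogenize.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Overview}

Let $N$ be a closed connected manifold of dimension $n\geq1$, and let $\cG$ be the group of compactly supported Hamiltonian diffeomorphisms of $T^*N$. The main result of Monzner, Vichery and Zapolsky \cite[theorem 1.3]{MVZ} asserts the existence of functions $\mu_a\colon\cG\to\R$, $a\in H^1(N;\R)$, with nine properties, which we recall in theorem \ref{thm_main}. The purpose of this paper is to prove that theorem by simpler means.

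The original proof uses two Floer theories. Hamiltonian Floer homology supplies the spectral invariant $c_+\colon\cG\to\R$ of Frauenfelder and Schlenk \cite{FS}. This invariant is needed even to state the theorem, since one of the constants is defined through it. The functions $\mu_a$ themselves come from Lagrangian Floer homology. One constructs Lagrangian spectral invariants, proves a duality theorem for them, derives a sharp triangle inequality from a product which has to be identified with the intersection product, shows that they descend to $\cG$, and compares them with $c_+$ by a map from one Floer complex to the other.

We dispense with the second theory. Let $\cG_0\subset\cG$ be the stabilizer of the zero section and $\cA\colon\cG_0\to\R$ the action homomorphism. Our definition is
\begin{equation}\label{eq_def}
\mu_0(\phi)=\lim_{k\to\infty}\frac{\ell(\phi^k)}{k}\,,\qquad\text{where}\quad
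\ell(\phi)=\inf_{g\in\cG_0}\big(c_+(\phi g)-\cA(g)\big)\,.
\end{equation}
Since $c_+$ is subadditive and conjugation-invariant, the triangle inequality for $\ell$ is a one-line computation. The bound $\ell\leq c_+$ holds by definition. What requires geometry is that the infimum be finite, which amounts to
\begin{equation}\label{eq_key}
\cA(g)\leq c_+(g)\qquad\text{for }g\in\cG_0\,.
\end{equation}
We prove this by writing down one cycle in the Hamiltonian Floer complex and rescaling the fibers.

In the rest of this section we state the theorem and discuss earlier work. Section \ref{section_spectral} deals with $c_+$ and proves \eqref{eq_key}. Section \ref{section_proofs} deduces the theorem, using only the four facts collected in subsection \ref{section_summary}. We quote the basic properties of $c_+$ (theorem \ref{thm_FS}) and the standard transversality, compactness and gluing theorems for Floer's equation. No result of \cite{MVZ} is used.

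\subsubsection{Preliminaries and notations}

Our conventions are those of \cite{MVZ}. Thus $\lambda=p\,dq$, $\omega=d\lambda$, $\iota_{X_H}\omega=-dH$, and $N$ also stands for the zero section. Hamiltonians are time-dependent and, unless called admissible, compactly supported. The flow of $H$ is $\phi_H^t$, and $\phi_H=\phi_H^1$. The action of a path $\gamma\colon[0,1]\to T^*N$ is
$$\cA_H(\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int\gamma^*\lambda\,.$$

For $\phi=\phi_H$ let $A_\phi(z)$ be the action of the path $t\mapsto\phi_H^t(z)$. Cartan's formula gives
\begin{equation}\label{eq_dA}
dA_\phi=\lambda-\phi^*\lambda\,.
\end{equation}
As $A_\phi$ has compact support, it is determined by \eqref{eq_dA}. Hence it depends only on $\phi$, and $A_{\phi\psi}=A_\phi\circ\psi+A_\psi$. If $g$ belongs to $\cG_0=\{g\in\cG\,|\,g(N)=N\}$, then \eqref{eq_dA} shows that $A_g$ is constant on $N$. Its value there is $\cA(g)$, and this defines the \emph{action homomorphism} $\cA\colon\cG_0\to\R$. If $H_t|_N$ equals a constant $\kappa$ for all $t$, then $\phi_H\in\cG_0$ and $\cA(\phi_H)=\kappa$.

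For a closed $1$-form $\alpha$ on $N$ put $T_\alpha(q,p)=(q,p+\alpha(q))$. This map is symplectic, and $T_{-\alpha}\phi_HT_\alpha=\phi_{H\circ T_\alpha}$.

For an open set $U$, the subgroup $\cG_U$ consists of the time-$1$ maps of Hamiltonians with compact support in $U$. We say that $\theta\in\cG$ displaces $U$ if $\theta(U)\cap\overline U=\varnothing$. The spectral norm is $\Gamma(\theta)=c_+(\theta)+c_+(\theta^{-1})$, and $e(U)$ is the infimum of $\Gamma(\theta)$ over all $\theta$ displacing $U$. For a family $\cU$ of open sets, $e(\cU)=\sup_{U\in\cU}e(U)$. The fragmentation norm $\|\phi\|_\cU$ is the least number of factors needed to write $\phi$ as a product of elements conjugate in $\cG$ to elements of $\bigcup_{U\in\cU}\cG_U$.

\subsection{Properties of $\mu_a$}

\begin{thm}[Monzner--Vichery--Zapolsky]\label{thm_main}
There exist functions $\mu_a\colon\cG\to\R$, $a\in H^1(N;\R)$, such that for all $\phi,\psi\in\cG$:
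\begin{enumerate}
\item $\mu_a(\phi^k)=k\mu_a(\phi)$ for every integer $k\geq0$;
\item $\mu_a(\psi\phi\psi^{-1})=\mu_a(\phi)$;
\item for all Hamiltonians $H,K$,
$$\int_0^1\min(H_t-K_t)\,dt\leq\mu_a(\phi_H)-\mu_a(\phi_K)\leq\int_0^1\max(H_t-K_t)\,dt\,,$$
and $\mu_a$ is Lipschitz for the Hofer metric;
\item $\mu_a=0$ on $\cG_U$ whenever $U$ is displaceable;
\item $|\mu_a(\phi\psi)-\mu_a(\psi)|\leq e(\cU)\|\phi\|_\cU$ whenever $e(\cU)<\infty$;
\item $\mu_0=\cA$ on $\cG_0$;
\item if $H\geq\kappa$ on the graph of some closed $1$-form representing $a$, where $\kappa\in\R$, then $\mu_a(\phi_H)\geq\kappa$, and likewise with $\leq$ or $=$ in place of $\geq$;
\item $\mu_a(\phi\psi)\leq\mu_a(\phi)+\mu_a(\psi)$ if $\phi\psi=\psi\phi$;
\item there is a semi-norm $\nu$ on $H^1(N;\R)$, depending on $\phi$, such that $|\mu_a(\phi)-\mu_b(\phi)|\leq\nu(a-b)$ for all $a,b$.
\end{enumerate}
\end{thm}

\begin{rem}
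This is an existence theorem, and any argument based on (i--ix) applies to the functions constructed here. They are greater than or equal to those of \cite{MVZ} (remark \ref{rem_maximal}), and we do not prove that the two families coincide. In particular, we do not reprove the separate results of \cite{MVZ} which concern their specific family, namely the product formula and the identifications with symplectic homogenization on the torus and with Mather's alpha function.
\end{rem}

\subsection{Connection with existing constructions}

Partial quasi-morphisms were first obtained by Entov and Polterovich \cite{EP}, who homogenized a spectral invariant on a closed manifold. Lanzat \cite{Lanzat} did the same on convex manifolds, which in our setting means homogenizing $c_+$ itself. The resulting function is nonnegative, so it cannot satisfy (vi) or (vii). There is a variant of the construction of \cite{MVZ} with conormal boundary conditions, due to Kati\'c, Milinkovi\'c and Nikoli\'c \cite{KMN}, and Asano \cite{Asano} recovers the partial quasi-state associated with $\mu_0$ from microlocal sheaves. Lagrangian spectral invariants can also be defined by generating functions \cite{Viterbo}. Sheaves and generating functions still need a comparison theorem with Floer homology in order to reach (v) with the constant $e(\cU)$.

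The infimum in \eqref{eq_def} is the classical one from the Hahn--Banach theorem and from McShane's extension of Lipschitz functions \cite{McShane}. Its closest earlier use known to us is by K\k{e}dra \cite{Kedra}. He extends a Lipschitz homomorphism from a cyclic subgroup of a group with a bi-invariant metric, and homogenizes along an ultrafilter to get a partial quasi-morphism. Before that, Kawasaki \cite{Kawasaki} had produced partial quasi-morphisms by the Hahn--Banach theorem. The formula also resembles Chekanov's metric on an orbit of Lagrangian submanifolds \cite{Chekanov}. Our contribution is to apply it to $c_+$ and $\cA$, and to observe that the extension is subadditive and can therefore replace the Lagrangian spectral invariant.

The lower bound in proposition \ref{prop_heavy} is not new. It follows from the comparison of spectral invariants in \cite{MVZ}, and Mailhot \cite{Mailhot} obtains a version for Liouville domains from symplectic cohomology. Since it is the geometric content of the theorem, we prove it directly, by the half-cylinder method which Albers \cite{Albers} introduced for closed manifolds. The rescaling in proposition \ref{prop_key} is the usual Alexander trick. Lemma \ref{lemma_standard} is standard \cite{Viterbo}, \cite{Schwarz}, \cite{FS}. In subsection \ref{section_main_proof}, the homogenization, the use of $T_\alpha$, and the arguments for (vii) and (ix) follow \cite{EP} and \cite{MVZ}.

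\section{Spectral invariants for Hamiltonian diffeomorphisms}\label{section_spectral}

\subsection{Hamiltonian spectral invariants}

We recall the construction of \cite{FS}, with coefficients in $\Z_2$. Choose a Riemannian metric on $N$ and $R>0$, and put $\varrho=\|p\|$ and $D=\{\varrho\leq R\}$. Call $H\colon S^1\times T^*N\to\R$ \emph{admissible} if its $1$-periodic orbits are non-degenerate and $H=\delta\varrho+\mathrm{const}$ on $\{\varrho\geq R\}$, where $\delta>0$ is smaller than the length of every closed geodesic. All almost complex structures are $\omega$-compatible and satisfy $\lambda\circ J=d\varrho$ on $\{\varrho\geq R\}$.

The Floer complex $CF_*(H)$ is spanned by the contractible $1$-periodic orbits. It is graded by the Conley--Zehnder index $m$, which is normalized to agree with the Morse index for small autonomous Hamiltonians. The differential $\partial$ counts the solutions of
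$$\partial_su+J_t(\partial_tu-X_{H_t}(u))=0$$
on $\R\times S^1$, and lowers both $m$ and $\cA_H$. The homology is $H_*(T^*N)$, so there is exactly one nonzero class of degree $0$. Let $c_-(H)$ be the least $r$ such that this class is represented by a sum of orbits of action $\leq r$.

Now let $H$ have compact support. Reparametrize time so that $H$ is $1$-periodic, and take $R$ so large that the support lies in the interior of $D$. Then $c_-(H)$ is defined as the limit of $c_-$ along admissible Hamiltonians converging to $H$ uniformly on $D$. Let $\Spec(H)$ be the set of actions of contractible $1$-periodic orbits of $H$.

\begin{thm}[{\cite[sections 3--7]{FS}}]\label{thm_FS}
The number $c_-(H)$ is well defined and depends only on $\phi_H$. The function $c_+(\phi)=-c_-(\phi^{-1})$ on $\cG$ satisfies:
\begin{enumerate}
\item $c_+(\phi_H)\in\Spec(H)$, and $\Spec(H)$ is nowhere dense;
\item $c_+(\phi\psi)\leq c_+(\phi)+c_+(\psi)$;
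\item $c_+(\phi_H)\leq\int_0^1\max H_t\,dt$.
\end{enumerate}
\end{thm}

\noindent (Frauenfelder and Schlenk use the dual complex, filtered by $-\cA_H$. Their selector is $-c_-$, and their norm is $\Gamma$.)

It follows that $c_+(\id)=0$. Since $\phi_K^{-1}\phi_H$ is generated by $(H_t-K_t)\circ\phi_K^t$, we also have
\begin{equation}\label{eq_Hofer}
c_+(\phi_H)-c_+(\phi_K)\leq c_+(\phi_K^{-1}\phi_H)\leq\int_0^1\max(H_t-K_t)\,dt\,.
\end{equation}
So $c_+$ is continuous in the Hamiltonian. By (i), it is constant along any continuous path of Hamiltonians whose spectrum does not change.

\begin{lemma}\label{lemma_standard}
The function $c_+$ is invariant under conjugation by elements of $\cG$ and by the maps $T_\alpha$. If $U$ is displaceable, then $c_+\leq e(U)$ on $\cG_U$.
\end{lemma}

\begin{proof}
Let $\theta_s$ be a Hamiltonian isotopy or the isotopy $T_{s\alpha}$. The form $\theta_s^*\lambda-\lambda$ is closed, so $\Spec(H\circ\theta_s)=\Spec(H)$. Therefore $c_+(\theta_s^{-1}\phi_H\theta_s)$ does not depend on $s$.

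Next let $\theta=\phi_G$ displace $U$, and let $H$ be supported in $U$. Generate $\theta\phi_{sH}$ by running first $sH$ and then $G$. All fixed points of this map lie outside $U$, where $sH$ vanishes, so the spectrum is $\Spec(G)$ for every $s$. Hence $c_+(\theta\phi_H)=c_+(\theta)$, and
$$c_+(\phi_H)\leq c_+(\theta^{-1})+c_+(\theta\phi_H)=\Gamma(\theta)\,.\qedhere$$
\end{proof}

\subsection{A lower bound from the zero section}

\begin{prop}\label{prop_heavy}
For every Hamiltonian $H$ we have $c_+(\phi_H)\geq\int_0^1\min_NH_t\,dt$.
\end{prop}

\begin{proof}
The Hamiltonian $-H_{1-t}$ generates $\phi_H^{-1}$, so it is equivalent to prove
\begin{equation}\label{eq_heavy}
c_-(H)\leq\int_0^1\max_NH_t\,dt\,.
\end{equation}
By approximation we may assume that $H$ is admissible and that none of its $1$-periodic orbits is constant. Pick $q\in N$ which is not the starting point of such an orbit. We will construct a cycle of degree $0$ made of orbits whose action is at most the right-hand side of \eqref{eq_heavy}, and a cocycle which takes the value $1$ on it.

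\smallskip
\emph{The moduli spaces.} Fix a smooth non-increasing function $\chi$ on $\R$ which equals $1$ on $(-\infty,-1]$ and vanishes exactly on $[0,\infty)$. Consider the equation
\begin{equation}\label{eq_Floer}
\partial_su+J\big(\partial_tu-\beta(s)X_{H_t}(u)\big)=0\,.
\end{equation}
For a contractible $1$-periodic orbit $x$, define:
\begin{itemize}
\item $\cM(x)$, the solutions on $[0,\infty)\times S^1$ with $\beta=1$, such that $u(0,\cdot)\subset N$, $u(0,0)=q$ and $u(+\infty,\cdot)=x$;
\item $\cP(x)$, the solutions on $\R\times S^1$ with $\beta=\chi$, such that $u(-\infty,\cdot)=x$;
\item $\cD$, the pairs $(r,u)$ where $r\geq0$ and $u$ is a solution on $[0,\infty)\times S^1$ with $\beta(s)=\chi(s-r)$, such that $u(0,\cdot)\subset N$ and $u(0,0)=q$.
\end{itemize}
In the last two cases $u$ is required to extend smoothly over $s=+\infty$, so that its domain is a plane and a disk, respectively. The structure $J$ may depend on the point of the domain and on $r$. It equals $J_t$ on the ends asymptotic to $x$, and for large $r$ it is glued from the structures used for $\cM$ and $\cP$.

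\smallskip
\emph{A priori bounds.} Write $\varrho$ for $\varrho\circ u$. Where $\varrho>R$, equation \eqref{eq_Floer} gives
$$\partial_s\varrho=\lambda(\partial_tu)-\delta\beta\varrho\,,\qquad
\partial_t\varrho=-\lambda(\partial_su)\,,\qquad
\omega(\partial_su,\partial_tu)=|\partial_su|^2+\delta\beta\,\partial_s\varrho\,.$$
Thus $\Delta\varrho=|\partial_su|^2-\delta\beta'\varrho\geq0$ there, and by the maximum principle all solutions stay in $D$. Next,
$$\frac d{ds}\cA_{\beta(s)H}(u(s,\cdot))=-\int_0^1|\partial_su|^2\,dt+\beta'(s)\int_0^1H_t(u)\,dt\,.$$
Since $\lambda$ vanishes on $N$, integrating this identity bounds the energy $\iint|\partial_su|^2$ uniformly on each of the three spaces. For $u\in\cM(x)$ it also gives
\begin{equation}\label{eq_action}
\cA_H(x)\leq\int_0^1H_t(u(0,t))\,dt\leq\int_0^1\max_NH_t\,dt\,.
\end{equation}
By Stokes' theorem, every holomorphic sphere, and every holomorphic disk with boundary on $N$, is constant. So there is no bubbling, and the only element of $\cD$ with $r=0$ is the constant map $q$.

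\smallskip
\emph{Dimensions and regularity.} As $\pi_2(T^*N,N)=0$, every disk with boundary on $N$ has Maslov index $0$ and Fredholm index $n$. The condition $u(0,0)=q$ lowers the index to $0$. With our normalization of $m$, the planes in $\cP(x)$ have index $m(x)$. By additivity, the index of $\cM(x)$ is $-m(x)$.

The constant disk is regular. Indeed, Stokes' theorem shows that a solution of the linearized equation is constant, hence zero by the point condition, and an injective operator of index $0$ is onto. No other element of the three spaces is independent of $s$, because it would yield either a constant orbit or an orbit starting at $q$.

The standard transversality, compactness and gluing theorems therefore apply (see \cite{FHS}, \cite{MS}, and \cite[section 4]{Albers} for half-cylinders). They say the following for generic $J$. The spaces $\cM(x)$, $\cP(x)$ and $\cD$ are manifolds of dimensions $-m(x)$, $m(x)$ and $1$, and the boundary of $\cD$ is its part over $r=0$. Those of dimension $0$ are finite. Those of dimension $1$ have finitely many ends, which correspond bijectively to configurations of two rigid solutions joined along a periodic orbit.

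\smallskip
\emph{The count.} Define $\sigma\in CF_0(H)$ and $\tau\colon CF_0(H)\to\Z_2$ by
$$\sigma=\sum_{m(x)=0}\#\cM(x)\,x\,,\qquad\tau(x)=\#\cP(x)\,.$$
If $m(y)=-1$, the ends of $\cM(y)$ count the coefficient of $y$ in $\partial\sigma$, so $\partial\sigma=0$. If $m(y)=1$, the ends of $\cP(y)$ count $\tau(\partial y)$, so $\tau\circ\partial=0$. Finally, $\cD$ has one boundary point. Its ends occur as $r\to\infty$ and correspond to the elements of $\bigsqcup_{m(x)=0}\cM(x)\times\cP(x)$. Hence $\tau(\sigma)=1$.

It follows that $\sigma$ represents the nonzero class of degree $0$, and \eqref{eq_action} implies \eqref{eq_heavy}.
\end{proof}

\subsection{Comparison with the action homomorphism}

An element of $\cG_0$ comes with an isotopy which may move the zero section, so proposition \ref{prop_heavy} does not yet give \eqref{eq_key}. Rescaling the fibers provides a better isotopy.

\begin{prop}\label{prop_key}
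If $g\in\cG_0$, then $\cA(g)\leq c_+(g)$.
\end{prop}

\begin{proof}
Let $g=\phi_H$. For $0<s\leq1$ put $M_s(q,p)=(q,sp)$ and $g_s=M_sgM_s^{-1}$. Then $g_s$ is generated by $sH_t\circ M_s^{-1}$, it belongs to $\cG_0$, and $\cA(g_s)=s\cA(g)$.

Let $Z=p\,\partial_p$, so that $\iota_Z\omega=\lambda$. The velocity field of the path $s\mapsto g_s$ is $Y_s=s^{-1}(Z-(g_s)_*Z)$. By \eqref{eq_dA},
$$\iota_{Y_s}\omega=s^{-1}\big(\lambda-(g_s^{-1})^*\lambda\big)=s^{-1}dA_{g_s^{-1}}\,.$$
So this path is generated by the compactly supported functions $K_s=-s^{-1}A_{g_s^{-1}}$, which are all equal to $\cA(g)$ on $N$. Their flow from time $\ve$ to time $1$ is $gg_\ve^{-1}$. Proposition \ref{prop_heavy} and theorem \ref{thm_FS} now give
$$(1-\ve)\cA(g)\leq c_+(gg_\ve^{-1})\leq c_+(g)+c_+(g_\ve^{-1})\leq c_+(g)+\ve\max|H|\,.$$
Let $\ve\to0$.
\end{proof}

\subsection{Summary}\label{section_summary}

From now on we need only the following facts about $c_+$.
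\begin{itemize}
\item[(A)] It is subadditive, vanishes at $\id$, and is invariant under conjugation by $\cG$ and by the $T_\alpha$.
\item[(B)] $c_+(\phi_K^{-1}\phi_H)\leq\int_0^1\max(H_t-K_t)\,dt$.
\item[(C)] $c_+\leq e(U)$ on $\cG_U$ for displaceable $U$.
\item[(D)] $\cA\leq c_+$ on $\cG_0$.
\end{itemize}

\section{Proofs}\label{section_proofs}

\subsection{Extension of the action homomorphism}

\begin{lemma}\label{lemma_extension}
The function $\ell(\phi)=\inf_{g\in\cG_0}\big(c_+(\phi g)-\cA(g)\big)$ satisfies
$$-c_+(\phi^{-1})\leq\ell(\phi)\leq c_+(\phi)\,,\qquad
\ell|_{\cG_0}=\cA\,,\qquad
\ell(\phi\psi)\leq\ell(\phi)+\ell(\psi)\,.$$
\end{lemma}

\begin{proof}
For the upper bound take $g=\id$. The lower bound holds because, by (D) and (A),
$$\cA(g)\leq c_+(g)\leq c_+(\phi^{-1})+c_+(\phi g)\,.$$
In particular $\ell(\id)=0$. For $h\in\cG_0$, the substitution $g\mapsto h^{-1}g$ then gives $\ell(h)=\ell(\id)+\cA(h)=\cA(h)$.

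Finally, for $g,h\in\cG_0$, conjugation invariance and subadditivity give
$$c_+(\phi\psi\,hg)=c_+(g\phi\,\psi h)\leq c_+(g\phi)+c_+(\psi h)=c_+(\phi g)+c_+(\psi h)\,.$$
Subtract $\cA(hg)=\cA(g)+\cA(h)$ and take the infimum over $g$ and $h$.
\end{proof}

\begin{rem}\label{rem_maximal}
If $\ell'\leq c_+$ is any subadditive extension of $\cA$, then $\ell'(\phi)\leq\ell'(\phi g)+\ell'(g^{-1})\leq c_+(\phi g)-\cA(g)$ for all $g\in\cG_0$. Thus $\ell$ is the largest such extension. By the results of \cite{MVZ}, the Lagrangian spectral invariant $\ell_+$ is another one, so $\ell_+\leq\ell$.
\end{rem}

\subsection{Main result}\label{section_main_proof}

\begin{proof}[Proof of theorem \ref{thm_main}]
By lemma \ref{lemma_extension}, the sequence $\ell(\phi^k)$ is subadditive and $\ell(\phi^k)\geq-kc_+(\phi^{-1})$. Hence $\mu_0(\phi)=\lim_k\ell(\phi^k)/k$ exists and is finite.

For $a=0$, point (i) is immediate from the definition. Points (vi) and (viii) follow from $\ell|_{\cG_0}=\cA$ and the subadditivity of $\ell$. Point (ii) follows from
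$$|\ell(\psi\phi^k\psi^{-1})-\ell(\phi^k)|\leq\ell(\psi)+\ell(\psi^{-1})\,.$$
Moreover, $(\phi\psi)^k$ is a product of $k$ conjugates of $\phi$ followed by $\psi^k$. Since $\ell\leq c_+$, we get $\ell((\phi\psi)^k)\leq kc_+(\phi)+\ell(\psi^k)$, and therefore
$$\mu_0(\phi\psi)\leq c_+(\phi)+\mu_0(\psi)\,.$$

For a general class $a$, choose a closed form $\alpha\in a$ and put
$$\mu_a(\phi)=\mu_0(T_{-\alpha}\phi T_\alpha)\,.$$
The choice does not matter. Replacing $\alpha$ by $\alpha+df$ conjugates $T_{-\alpha}\phi T_\alpha$ by $T_{-df}$, which is the time-$1$ map of the function $(q,p)\mapsto f(q)$. Cutting this function off far away gives an element of $\cG$ which agrees with $T_{-df}$ on the support of $T_{-\alpha}\phi T_\alpha$. It has the same effect under conjugation, and $\mu_0$ satisfies (ii).

Conjugation by $T_\alpha$ is an automorphism of $\cG$ which preserves $c_+$. So (i), (ii) and (viii) hold for every $a$, and so does the last inequality above. Applying that inequality to the pairs $(\phi,\psi)$ and $(\phi^{-1},\phi\psi)$, we obtain
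\begin{equation}\label{eq_master}
-c_+(\phi^{-1})\leq\mu_a(\phi\psi)-\mu_a(\psi)\leq c_+(\phi)\,.
\end{equation}
The remaining points follow from this.

(iii) Take $\phi=\phi_H\phi_K^{-1}$ and $\psi=\phi_K$ in \eqref{eq_master}. As $\phi$ is conjugate to $\phi_K^{-1}\phi_H$, the two inequalities follow from (A) and (B). Also, (B) bounds $c_+(\phi^{\pm1})$ by the Hofer norm of $\phi$, which gives the Lipschitz property.

(iv) If $\phi\in\cG_U$, then (i), (C) and \eqref{eq_master} with $\psi=\id$ give $k|\mu_a(\phi)|=|\mu_a(\phi^k)|\leq e(U)$ for all $k\geq1$. Hence $\mu_a(\phi)=0$.

(v) By (A) and (C) we have $c_+(\phi^{\pm1})\leq e(\cU)\|\phi\|_\cU$. Insert this into \eqref{eq_master}.

(vii) Replacing $H$ by $H\circ T_\alpha$, we may assume that $a=0$ and that the graph is $N$. Take a compactly supported function $\eta\geq0$ with $\eta|_N=1$, and put
$$K_t(q,p)=H_t(q,p)-\eta(q,p)\big(H_t(q,0)-\kappa\big)\,.$$
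Then $K_t|_N=\kappa$, so $\mu_0(\phi_K)=\kappa$ by (vi). If $H\geq\kappa$ on $N$, then $H\geq K$ everywhere, and if $H\leq\kappa$ on $N$, then $H\leq K$. Apply (iii).

(ix) Let $\phi=\phi_H$. The formula
$$\nu(a)=\inf_{\alpha\in a}\int_0^1\max_{(q,p)}\big|\langle\partial_pH_t(q,p),\alpha(q)\rangle\big|\,dt$$
defines a semi-norm on $H^1(N;\R)$, being the quotient of a semi-norm on closed $1$-forms. Fix $\alpha'\in b$. For every $\alpha\in a-b$, point (iii) and the mean value theorem give
\begin{align*}
|\mu_a(\phi)-\mu_b(\phi)|&\leq\int_0^1\max|H_t\circ T_{\alpha'+\alpha}-H_t\circ T_{\alpha'}|\,dt\\
&\leq\int_0^1\max|\langle\partial_pH_t,\alpha\rangle|\,dt\,.
\end{align*}
Taking the infimum over $\alpha$ finishes the proof.
\end{proof}

\begin{thebibliography}{MVZ}

\bibitem[Al]{Albers} P.~Albers, \emph{On the extrinsic topology of Lagrangian submanifolds}, Int. Math. Res. Not. 2005, no.~38, 2341--2371; erratum, ibid. 2010. arXiv:math/0506016.

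\bibitem[As]{Asano} T.~Asano, \emph{Heavy subsets from microsupports}, arXiv:2404.15556.

\bibitem[Ch]{Chekanov} Yu.~Chekanov, \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. 234 (2000), 605--619.

\bibitem[EP]{EP} M.~Entov and L.~Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. 81 (2006), 75--99.

\bibitem[FHS]{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem[FS]{FS} U.~Frauenfelder and F.~Schlenk, \emph{Hamiltonian dynamics on convex symplectic manifolds}, Israel J. Math. 159 (2007), 1--56. arXiv:math/0303282.

\bibitem[KMN]{KMN} J.~Kati\'c, D.~Milinkovi\'c and J.~Nikoli\'c, \emph{A note on partial quasi-morphisms and products in Lagrangian Floer homology in cotangent bundles}, arXiv:2104.05098.

\bibitem[Ka]{Kawasaki} M.~Kawasaki, \emph{Bavard's duality theorem on conjugation-invariant norms}, arXiv:1606.01961.

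\bibitem[Ke]{Kedra} J.~K\k{e}dra, \emph{On Lipschitz functions on groups equipped with conjugation-invariant norms}, arXiv:2204.09373.

\bibitem[La]{Lanzat} S.~Lanzat, \emph{Quasi-morphisms and symplectic quasi-states for convex symplectic manifolds}, arXiv:1110.1555.

\bibitem[Ma]{Mailhot} P.-A.~Mailhot, \emph{The spectral diameter of a Liouville domain}, arXiv:2205.04618.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc. Colloq. Publ. 52, 2012.

\bibitem[Mc]{McShane} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[MVZ]{MVZ} A.~Monzner, N.~Vichery and F.~Zapolsky, \emph{Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. 6 (2012), 205--249. arXiv:1111.0287.

\bibitem[Sc]{Schwarz} M.~Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. 193 (2000), 419--461.

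\bibitem[Vi]{Viterbo} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.

\end{thebibliography}

\end{document}
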